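# Sharp analytic capacities in Besov spaces and Schäffer's problem for power-bounded matrices

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

For $f$ analytic in the unit disc $\mathbb D$, let $M_p(r,f)$ be its $L^p$ mean on $|z|=r$. For $1\le p,q\le\infty$, the Besov space $\mathcal B^0_{p,q}$ has norm $|f(0)|+\|f\|^*_{p,q}$, where
$$\|f\|^*_{p,q}=\big\|(1-\rho)M_p(\rho,f')\big\|_{L^q(d\rho/(1-\rho))}.$$
For a finite sequence $\sigma$ in $\mathbb D\setminus\{0\}$, Nikolski's capacity $\operatorname{cap}_{p,q}(\sigma)$ is the infimum of the norms of functions with $f(0)=1$ and $f|_\sigma=0$. Put
$$\Phi_{p,q}(N)=\sup_{\#\sigma=N}\ \prod_{\lambda\in\sigma}|\lambda|\cdot\operatorname{cap}_{p,q}(\sigma),\qquad \alpha(p,q)=\max\Big\{0,\ \frac1q-\frac1{\max(p,2)}\Big\}.$$

Nikolski [N] proved $\Phi_{p,q}(N)\lesssim(\log N)^{1/q}$ and left its sharpness open. Baranov, Hartz, Kayumov and Zarouf [BHKZ, Theorem 3] proved
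$$\Phi_{p,q}(N)\le C_{p,q}(\log N)^{\alpha(p,q)}\qquad(N\ge2).\tag{1}$$
This bound is trivially sharp if $\alpha=0$, and they showed that it is sharp if $2\le p<\infty$. In the remaining cases, the best lower bounds I know are those of [BHKZ, Theorems 2, 4, 5]:

| Range | Lower bound in [BHKZ] | Exact order proved here |
|---|---|---|
| $p=\infty$, $q<\infty$ | $(\log N)^{1/q}/\log\log N$ | $(\log N)^{1/q}$ |
| $q<p<2$ | $(\log N)^{1/q-1/p}$ | $(\log N)^{1/q-1/2}$ |
| $p=q<2$ | unbounded, with no rate | $(\log N)^{1/q-1/2}$ |
| $p<q<2$ | only the trivial bound | $(\log N)^{1/q-1/2}$ |

**Theorem A.** *For all $1\le p,q\le\infty$ and $N\ge2$,*
$$\Phi_{p,q}(N)\asymp(\log N)^{\alpha(p,q)}.$$
*For each $N$, one set of $N$ distinct points gives the lower bound for all $p,q$ at once.*

It is recorded as open in [BHKZ, §3.3] whether some Blaschke sequence fails to be a zero set for $\mathcal B^0_{p,p}$ when $p<2$. Our proof answers this question for all $p,q$.

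**Corollary B.** *There is a Blaschke sequence that is a uniqueness set for every $\mathcal B^0_{p,q}$ with $q<\max(p,2)$.*

The range is exact, since $H^\infty\subset\mathcal B^0_{q,q}\subset\mathcal B^0_{p,q}$ for $q\ge\max(p,2)$.

A principal motivation for these capacities is Schäffer's problem for power-bounded matrices on Hilbert space. With the Euclidean operator norm, let
$$S_K(N)=\sup\Big\{|\det T|\,\|T^{-1}\|:\ T\in GL_N(\mathbb C),\ \sup_{l\ge0}\|T^l\|\le K\Big\}.$$
Peller's $\mathcal B^0_{\infty,1}$ calculus [P] and Nikolski's estimate give $S_K(N)\le CK^2\log N$. The sharpness of this bound is listed as open in [BHKZ, §2.2]. The analogous constant for contractions on Banach spaces is now known to be asymptotic to $\sqrt{eN}$ [HSZ].

Let $\log^*N$ be the number of times the logarithm must be applied to $N$ to reach a number at most $1$.

**Theorem C.** *For every $K>1$ there are $c,C>0$, depending only on $K$, such that for all $N\ge2$,*
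$$c\,e^{-C\log^*N}\log N\ \le\ S_K(N)\ \le\ C\,e^{-c\log^*N}\log N.$$

Thus $\log N$ is sharp for the capacity but not for matrices. On the other hand, $S_K(N)$ eventually exceeds $\log N$ divided by any fixed iterate of the logarithm.

Estimate (1) is the only nonclassical result used without proof. Below, $c,C$ denote absolute constants unless a dependence is indicated.

## 2. Zeros distributed by Riesz products

The use of slowly varying bounded functions comes from [BHKZ], where a qualitative theorem of Aleksandrov, Anderson and Nicolau [AAN] is applied. Lemma 1 is a localized form of the duality in [BHKZ]. Lemma 2 quantifies the classical smoothness of Riesz products with small coefficients.

Call a positive harmonic function $u$ on $\mathbb D$ **$\beta$-flat** if
$$|z|\log(1/|z|)\,|\nabla u(z)|\le\beta u(z).$$
Positive linear combinations of $\beta$-flat functions are $\beta$-flat.

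**Lemma 1.** *If $u$ is $\beta$-flat, $f$ is analytic and $0\le r<s<1$, then*
$$M_1(r,f\sinh u)\le M_1(s,f\sinh u)+\beta\int_0^sM_1(\rho,f')\,d\rho.$$

*Proof.* Take an analytic $H$ with $|H|=e^{-u}$ and put $D=\frac12f(1/H-\overline H)$. Then $|D|=|f|\sinh u$ and $\Delta D=-2f'\overline{H'}$.

Apply Green's representation formula to $D$ in $s\mathbb D$, take absolute values, and average over $|z|=r$. The average of the Green function with pole $w$ is $\log(s/\max(r,|w|))\le\log(1/|w|)$. Hence
$$M_1(r,D)\le M_1(s,D)+\frac1\pi\int_{s\mathbb D}|f'|\,e^{-u}|\nabla u|\log\frac1{|w|}\,dA(w).$$
Flatness and $ue^{-u}\le1/e$ finish the proof. ∎

A **$\gamma$-product** is a finite product $\Pi(x)=\prod_{k\ge1}p_k(5^kx)$, where
$$p_k(x)=1+a_k\cos x+b_k\cos2x,\qquad a_k,b_k\in\mathbb R,\quad |a_k|+|b_k|\le\gamma.$$
Let $\Pi_k$ be the product of the first $k$ factors, with $\Pi_0=1$. Since $\deg\Pi_{k-1}\le5^k/2$, every such product has mean $1$.

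**Lemma 2.** *If $\gamma$ is at most a small absolute constant, the Poisson integral $u$ of a $\gamma$-product is $C\gamma$-flat.*

*Proof.* Set $p_k=1$ beyond the last factor. The entire functions
$$g_k(w)=\Pi_{k-1}(w)\big(a_ke^{i5^kw}+b_ke^{2i5^kw}\big)$$
have only positive frequencies, and $\operatorname{Re}g_k=\Pi_k-\Pi_{k-1}$ on $\mathbb R$. Thus $u(e^{iw})=1+\operatorname{Re}\sum_kg_k(w)$.

For real $x$ and complex $\xi$, Taylor's formula gives
$$|p_j(x+\xi)|\le p_j(x)+\gamma(e^{2|\xi|}-1)\le p_j(x)e^{2|\xi|}.$$
So $|\Pi_{k-1}(x+\xi)|\le\Pi_{k-1}(x)e^{5^k|\xi|/2}$. Using Cauchy's estimate on discs of radius $5^{-k}$, we obtain, for $y\ge0$,
$$|g_k(x+iy)|+5^{-k}|g_k'(x+iy)|\le C\gamma\,\Pi_{k-1}(x)\,e^{-5^ky/2}.$$

Fix $w=x+iy$ with $y>0$. Let $m\ge0$ be the least integer with $5^{m+1}y>1$. Since $1/2\le p_j\le2$, we have $\Pi_{k-1}(x)\le2^{|k-m|+1}\Pi_m(x)$. Consequently
$$y\sum_k|g_k'(w)|\le C\gamma\Pi_m(x)\sum_k2^{|k-m|}5^ky\,e^{-5^ky/2}\le C\gamma\Pi_m(x).$$
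In the same way,
$$|u(e^{iw})-\Pi_m(x)|\le\sum_{k\le m}|g_k(w)-g_k(x)|+\sum_{k>m}|g_k(w)|\le C\gamma\Pi_m(x).$$
For small $\gamma$, the second estimate gives $u(e^{iw})\ge\Pi_m(x)/2$. The first then gives flatness. ∎

Call $\sigma\subset\{1/2\le|z|<1\}$ an **$(n,\delta)$-set** if $\#\sigma\le e^{10n}$ and $\sum_{\lambda\in\sigma}(1-|\lambda|)\le C\delta$, with $C$ a fixed large absolute constant.

**Proposition 3.** *For $0<\delta<1$ and $n\ge n(\delta)$, there is an $(n,\delta)$-set such that every analytic $f$ vanishing on it satisfies*
$$|f(0)|\le C_\delta\,n^{1/2-1/q}\,\|f\|^*_{1,q}\qquad(1\le q\le\infty).$$

*Proof.* We apply Lemma 1 on about $\log n$ successive annuli, at least doubling the weight $\sinh u$ at each junction.

**Step 1: the weights.** Fix an integer $b\ge1$ with $2^{-b}\le\delta$. Let $n$ be large and $J=\lceil\log_2n\rceil$. For $b\le j\le J$, put
$$n_j=\lceil n/j^2\rceil,\qquad\gamma_j=2j^{3/2}n^{-1/2},\qquad k_b=0,\qquad k_{j+1}=k_j+3n_j.$$
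Then $k_J\le6n$, and the $\gamma_j$ are increasing and uniformly small. Define
$$V_j(x)=\eta_j\prod_{k=k_j+n_j+1}^{k_j+2n_j}(1+\gamma_j\cos5^kx),\qquad\eta_j=(1+\gamma_j^2/2)^{-n_j/2}.$$
Since $\gamma_j^2n_j\ge4j$, we have $\eta_j\le2^{-j}$. Both $V_j/\eta_j$ and $V_j^2$ are $3\gamma_j$-products. Set
$$\nu_b=2^{-b},\qquad\mu_j=\nu_jV_j^2,\qquad\nu_{j+1}=\mu_j+(1+\nu_j)V_j+2^{-j}.$$

Different $V_j$ use disjoint sets of indices $k$. So $\mu_j$ is a positive combination of $3\gamma_j$-products, and its Poisson integral $u_j$ is $C\gamma_j$-flat. For the same reason, $\mu_j$ and $\nu_j$ both have mean $u_j(0)$, and
$$1+u_{j+1}(0)\le(1+u_j(0))(1+2^{1-j}).$$
Thus $u_b(0)=2^{-b}$ and $u_J(0)\le C\delta$.

**Step 2: doubling.** Put $r_b=0$ and $r_j=\exp(-5^{-k_j})$ for $j>b$. We claim that, for $b\le j<J$,
$$\sinh u_{j+1}\ge2\sinh u_j\quad\text{on }|z|=r_{j+1}.\tag{2}$$

The sum of the absolute values of the Fourier coefficients of $V_j$ is at most $e^{\gamma_jn_j}\le e^{4\sqrt n}$. The corresponding sums for $\mu_j$ and $\nu_j$ are therefore at most $e^{CJ\sqrt n}$.

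The degrees of $\mu_j$ and $\nu_{j+1}$ are at most $3\cdot5^{k_{j+1}-n_j}$. All frequencies of $\mu_{j+1}-\nu_{j+1}$ have modulus at least $5^{k_{j+1}+n_{j+1}}$. Since every $n_j\ge n/J^2$, it follows that
$$|u_j(r_{j+1}e^{ix})-\mu_j(x)|+|u_{j+1}(r_{j+1}e^{ix})-\nu_{j+1}(x)|\le Ce^{CJ\sqrt n}\,5^{-n/J^2}\le n^{-2}.$$

Also $(1+\nu_j)V_j\ge\sqrt{\mu_j}\ge\min(\mu_j,1)$ and $2^{-j}\ge3n^{-2}$. Hence $u_{j+1}\ge u_j+\min(u_j,1)$ on $|z|=r_{j+1}$. This implies (2), because $\sinh 2t\ge2\sinh t$ and $\sinh(t+1)\ge2\sinh t$ for $t\ge0$.

**Step 3: iteration.** Write $r=r_J$ and $R=(1+r)/2$. Put
$$\mathcal I=\int_0^RM_1(\rho,f')\,d\rho,\qquad A_j=M_1(r_j,f\sinh u_j).$$
Lemma 1 and (2) give $A_j\le\frac12A_{j+1}+C\gamma_j\mathcal I$. Therefore
$$2^{-b}|f(0)|\le A_b\le2^b\big(n^{-1}A_J+Cn^{-1/2}\mathcal I\big).\tag{3}$$

**Step 4: the zeros.** Divide $|z|=r$ into arcs $\Gamma$ with lengths between $(1-r)/20$ and $(1-r)/10$. Form $\sigma$ by choosing $\lfloor\max_\Gamma u_J\rfloor$ distinct points inside each arc. By Harnack's inequality,
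$$(1-r)\,\#\sigma\le Cu_J(0)\le C\delta.$$
Since $1-r\ge c\,5^{-6n}$, this is an $(n,\delta)$-set.

Let
$$B(z)=\prod_{\lambda\in\sigma}\frac{R(z-\lambda)}{R^2-\bar\lambda z},$$
a Blaschke product for $R\mathbb D$. If $z$ and $\lambda$ lie in the same arc, the corresponding factor has modulus at most $|z-\lambda|/(R-r)\le1/5$. Thus $|B|\le e^{1-u_J}$ on $|z|=r$.

If $f|_\sigma=0$, then $f/B$ is analytic on $R\overline{\mathbb D}$. Hence
$$A_J\le eM_1(r,f/B)\le eM_1(R,f)\le e(|f(0)|+\mathcal I).$$
For large $n$, inequality (3) now gives $|f(0)|\le C_\delta n^{-1/2}\mathcal I$. Finally $\int_0^Rd\rho/(1-\rho)\le10n$, so Hölder's inequality gives $\mathcal I\le(10n)^{1-1/q}\|f\|^*_{1,q}$. ∎

## 3. Zeros on a spiral, and the proofs of Theorem A and Corollary B

**Proposition 4.** *For $0<\delta<1$ and $n\ge n(\delta)$, there is an $(n,\delta)$-set such that every analytic $f$ vanishing on it satisfies*
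$$|f(0)|\le C_\delta\,n^{1/p-1/q}\,\|f\|^*_{p,q}\qquad(1\le p,q\le\infty).$$

*Proof.* Consider the closed curve
$$z(t)=(1-y(t))e^{it},\qquad y(t)=e^{-n(1+|t|)},\qquad |t|\le\pi.$$
It satisfies $|z'|\le2$ and $|z|\ge1/2$. Divide $[-\pi,\pi]$ into intervals $\Delta$ with
$$1/\delta\le\int_\Delta\frac{dt}{y(t)}\le2/\delta.$$
For large $n$ we have $|\Delta|\le1/n$. So $y$ varies by a factor of at most $e$ on $\Delta$, and $y\asymp\delta|\Delta|$ there. The images of the midpoints therefore form an $(n,\delta)$-set.

If $f$ vanishes on this set, Cauchy's formula gives
$$|f(0)|\le C\int|f(z(t))|\,dt\le C\sum_\Delta|\Delta|\int_\Delta|f'(z(t))|\,dt\le\frac C\delta\int y(t)|f'(z(t))|\,dt.$$

The set $E_k=\{t:e^{-k}\le y(t)<e^{1-k}\}$ has length at most $2/n$, and it is empty unless $n\le k\le5n$. Put $d_k=e^{-k}M_p(1-e^{-k},f')$. Hölder's inequality and the Hardy–Littlewood radial maximal theorem for $H^p$ give
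$$\int_{E_k}y(t)|f'(z(t))|\,dt\le Cn^{1/p-1}d_k.$$
Monotonicity of integral means gives $\|(d_k)\|_{\ell^q}\le e\|f\|^*_{p,q}$. Hence $\sum_{k=n}^{5n}d_k\le Cn^{1-1/q}\|f\|^*_{p,q}$, which proves the claim. ∎

Let $\sigma(n,\delta)$ be the union of the sets in Propositions 3 and 4. Since $\|f\|^*_{1,q}\le\|f\|^*_{p,q}$, every $f$ vanishing on this union satisfies
$$|f(0)|\le C_\delta\,n^{-\alpha(p,q)}\|f\|_{\mathcal B^0_{p,q}}\qquad\text{for all }p,q.\tag{4}$$

**Proof of Theorem A.** The upper bound is (1). For the lower bound, capacities are at least $1$, so we may assume that $N$ is large. Take $\sigma(n,1/2)$ with $n=\lfloor\frac1{11}\log N\rfloor$. Add points of modulus $1-1/N$ until there are exactly $N$ points. Then $\prod|\lambda|\ge c$, and (4) gives the lower bound. ∎

**Proof of Corollary B.** Put $\delta_i=2^{-i}$. Choose $n_i\ge n(\delta_i)$ tending to infinity, with $\log n_i\ge C_{\delta_i}$. The set $\Sigma=\bigcup_i\sigma(n_i,\delta_i)$ satisfies the Blaschke condition.

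If $\alpha(p,q)>0$, then by (4) every $f\in\mathcal B^0_{p,q}$ vanishing on $\Sigma$ vanishes at $0$. The function $f/z$ again belongs to the space and vanishes on $\Sigma$. Repeating the argument gives $f\equiv0$. ∎

## 4. The upper bound in Theorem C

Let $\mathbb P$ be normalized measure on the circle and $\mathbb E$ its integral. Let $\mathbb E_k$ denote averaging over the dyadic arcs of measure $2^{-k}$.

**Lemma 5.** *Let $n,\kappa\ge1$ be integers. For $0\le k\le n$, let $W_k\ge0$ be constant on the dyadic arcs of measure $2^{-k}$. Suppose that $W_0\le1$ and $\mathbb E_jW_k\le\kappa W_j$ for $j\le k$. Then, for all $\lambda>0$,*
$$\lambda\,\mathbb P\Big(\sum_kW_k^2>\lambda^2\Big)\le C_\kappa\,n\,e^{-c_\kappa\log^*n}.$$

*Proof.* Let $\tau$ be the first $k$ with $\sum_{j\le k}W_j^2>\lambda^2$, and let $\tau=n$ if there is none. Put $V_k=\min(W_k,\lambda)1_{\{k\le\tau\}}$, with $V_k=0$ for $k>n$. Then
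$$\mathbb E_jV_k\le\kappa V_j\quad(j\le k),\qquad\mathbb EV_k\le\kappa,\qquad\sum_kV_k^2\le2\lambda^2.$$
On the event in the statement, $\sum_kV_k^2\ge\lambda^2$.

For an integer $s\ge1$, put
$$Y_k=V_k1_{\{V_k\ge\lambda/s\}},\qquad a(s)=\sum_k\mathbb EY_k\le\kappa(n+1).$$
Pointwise, $\sum_kY_k\le2s\lambda$. Define
$$L=4s^2,\qquad s'=\kappa sL2^L,\qquad X_j=\frac1L\,\mathbb E_j\sum_{k=j}^{j+L-1}Y_k.$$
Then $X_j\le\kappa V_j$ and $X_j\le\lambda/(2s)$.

If $X_j\ne0$ on an arc of generation $j$, some $Y_k$ in the sum is at least $\lambda/s$ on a subarc of relative measure at least $2^{-L}$. In that case $X_j\ge\lambda/(sL2^L)$, and so $V_j\ge\lambda/s'$. These facts give
$$X_j\le\tfrac12Y_j+\kappa V_j1_{\{\lambda/s'\le V_j<\lambda/s\}}.$$
Summing expectations over $j\ge0$, we get
$$a(s)-\kappa L\le\tfrac12a(s)+\kappa\big(a(s')-a(s)\big).$$
Therefore
$$a(s)\le\beta\big(a(s')+s'\big),\qquad\beta=\frac{2\kappa}{2\kappa+1}.\tag{5}$$

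Let $s_0=1$ and $s_{i+1}=s_i'$. Let $m$ be maximal with $s_{2m}\le\sqrt n$. For large $s$ we have $s'\le\exp\exp s$, so $m\ge\frac14\log^*n-C_\kappa$. Iterating (5) from $s_m$ to $s_{2m}$ gives
$$a(s_m)\le\beta^m\kappa(n+1)+2\kappa\sqrt n.$$
The quantity to be estimated is at most
$$\lambda^{-1}\sum_k\mathbb EV_k^2\le a(s_m)+\kappa(n+1)/s_m.$$
Since $s_m\ge2^m$, the lemma follows. ∎

Let $T$ be admissible for $S_K(N)$. Replacing $T$ by $(1-1/N)T$ decreases $|\det T|\|T^{-1}\|$ by a factor of at most $e$. We may thus assume $\|T^l\|\le K(1-1/N)^l$.

**The resolvent weight.** Fix unit vectors $x,y$. As in the usual resolvent proof of Peller's calculus, put
$$R(z)=(1-\bar zT)^{-1},\qquad W(z)=(1-|z|^2)\big(\|R(z)x\|^2+\|R(z)^*y\|^2\big).$$
For a dyadic arc $I$ of measure $2^{-k}$, let
$$Q_I=\{r\zeta:\zeta\in I,\ 2^{-k-1}<1-r\le2^{-k}\},$$
and set $W_k=\sup_{Q_I}W$ on $I$. Then $2\le W_0\le8K^2$ and $W_k\le4K^2N^22^{-k}$.

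We claim that $\mathbb E_jW_k\le CK^4W_j$ for $j\le k$. We use the identity
$$R(w)=R(z)+(\bar w-\bar z)TR(w)R(z).$$
Together with $\|TR(w)\|\le K/(1-|w|)$, it gives $\sup_{Q_I}W\le CK^2\inf_{Q_I}W$.

Now let $I$ have measure $2^{-j}$. Take $z\in Q_I$, $v=R(z)x$ and $\rho=1-2^{-k}$. The same identity and Parseval's formula give
$$\int_I\|R(\rho\zeta)x\|^2\,d\mathbb P(\zeta)\le2^{1-j}\|v\|^2+C4^{-j}\frac{K^2\|v\|^2}{1-\rho^2}.$$
After multiplication by $2^j(1-\rho^2)$, the right side is at most $CK^2W(z)$. The same argument applies to $R^*y$, and the claim follows.

Put $\mathcal W=(\sum_{k\ge0}W_k^2)^{1/2}$ and $\Lambda=(\mathbb E\mathcal W^{1/2})^2$. Apply Lemma 5 to $W_k/W_0$ with $n=\lceil2\log_2N\rceil$. The terms with $k>n$ contribute at most $CK^2$ to $\mathcal W$. Since weak $L^1$ embeds in $L^{1/2}$ on a probability space,
$$\Lambda\le C_K\,e^{-c_K\log^*N}\log N.\tag{6}$$

**The test function.** Let $B$ be the Blaschke product whose zeros are the eigenvalues of $T$, with algebraic multiplicities. Define
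$$g(z)=\int\frac{\zeta+z}{\zeta-z}\,(\Lambda+\mathcal W(\zeta))^{1/2}\,d\mathbb P(\zeta),\qquad f=B/g^2.$$
We have $\operatorname{Re}g\ge\sqrt\Lambda$ and $g(0)\le2\sqrt\Lambda$. Thus $f\in H^\infty$, $f(T)=0$ and $|f(0)|\ge|\det T|/(4\Lambda)$.

The harmonic measure of $I$ is bounded below on $Q_I$. So, if $I$ has measure $2^{-k}$,
$$|g|^4\ge c\Big(\Lambda^2+\sum_{j\le k}W_j^2\big|_I\Big)\quad\text{on }Q_I.\tag{7}$$

Let $d\omega=\pi^{-1}\log(1/|z|^2)\,dA$. Since $\int|z|^{2l-2}d\omega=l^{-2}$, power series expansion gives, for $F\in H^2$,
$$\int|F'|^2d\omega=\|F-F(0)\|_{H^2}^2,\qquad F(T)-F(0)=\int F'(z)\,TR(z)^2\,d\omega.$$
The first formula bounds $\int|B'|^2d\omega$ and $\int|(\log g)'|^2d\omega$ by absolute constants, because $|B|\le1$ and $|\arg g|<\pi/2$. Moreover,
$$|f'|\le\big(|B'|+2|(\log g)'|\big)/|g|^2.$$
Apply the second formula to $f$, multiply by $T^{-1}$, and use Cauchy–Schwarz:
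$$|f(0)|^2|\langle T^{-1}x,y\rangle|^2\le C\int\frac{W^2}{|g|^4}\,\frac{d\omega}{(1-|z|^2)^2}.$$
We have $\int_{Q_I}(1-|z|^2)^{-2}d\omega\le C\,\mathbb P(I)$. By (7), the right side is therefore at most
$$C\,\mathbb E\sum_k\frac{W_k^2}{\Lambda^2+\sum_{j\le k}W_j^2}\le C\,\mathbb E\log\Big(1+\frac{\mathcal W^2}{\Lambda^2}\Big)\le C\,\mathbb E(\mathcal W/\Lambda)^{1/2}=C.$$
Thus $|\det T|\,|\langle T^{-1}x,y\rangle|\le C\Lambda$. Now (6) proves the upper bound. ∎

## 5. The lower bound in Theorem C

We use triangular operators in the tradition of Foguel [F] and Peller [P]. Each step places many rescaled copies of the previous example between a shift and a backward shift. At any given time, essentially only one scale is coupled to the shifts, which preserves the power bound.

Fix $\theta=\min(1/2,1-1/K)$ and a sufficiently large power of two $L_0\ge\theta^{-2}$. For an interval $I=[a_I,a_I+|I|)$, put $w_I=a_I+i|I|$. For a finite partition $\mathcal P$ of $[0,1)$ into such intervals, put
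$$F_{\mathcal P}(t)=\int_0^1e^{its}ds-\sum_{I\in\mathcal P}|I|e^{itw_I}.$$

Let $d\ge0$ be an integer, let $G>0$, and let $L\ge L_0\theta^{-2d}$ be a power of two. A **$(d,L,G)$-model** consists of:

- a partition $\mathcal P$ with at most $L$ intervals;
- a Hilbert space $H=H_0\oplus\dots\oplus H_{2d}$, with orthogonal projections $P_i$ onto the summands;
- an operator semigroup $(T(t))_{t\ge0}$ on $H$, with $T(0)=1$;
- unit vectors $x\in H_0$ and $y\in H_{2d}$.

We require three properties.

**(M1)** $P_iT(t)P_j=0$ for $i<j$, and $\|P_iT(t)P_j\|\le\theta^{i-j}$ for $i\ge j$.

**(M2)** $\langle T(t)x,y\rangle=GF_{\mathcal P}(t)$.

**(M3)** $\|T(t)x-x\|\le L\sqrt t$ and $\|T(t)x\|\le L/\sqrt t$. The same bounds hold with $T(t)^*,y$ in place of $T(t),x$.

Summing along diagonals in (M1) gives $\|T(t)\|\le1/(1-\theta)\le K$. By (M2) at $t=0$, we have $\langle x,y\rangle=0$.

**The initial model.** Let $\mathcal P=\{[0,1)\}$. Let $\Gamma$ be the polygonal path from $0$ through $(1+i)/2$ to $1$, and put $\nu=dw|_\Gamma-\delta_i$. Then $F_{\mathcal P}(t)=\int e^{itw}d\nu$.

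On $L^2(|\nu|/\|\nu\|)$, let $T(t)$ be multiplication by $e^{itw}$. Take $x=1$ and $y=\overline{d\nu/d|\nu|}$. The bounds $|e^{itw}-1|\le\min(t,2)$ and $\int e^{-2t\operatorname{Im}w}d|\nu|\le C/t$ give (M3). This is a $(0,L_0,G_0)$-model with $G_0=1/(1+\sqrt2)$.

**Lemma 6.** *There is $\eta=c\theta$ with the following property. If a $(d,L,G)$-model exists and $m$ is a power of two with $1\le m\le L$, then a $(d+1,L^{32m},\eta^2mG)$-model exists.*

*Proof.* **Step 1: the partition.** Let $b_0,\dots,b_{2m-2}$ list the number $m$ repeated $m$ times, then $m/2$ repeated $m/2$ times, and so on, ending with $1$. Put $h_k=L^{-16k}$ and $\Omega_0=[0,1)$.

Inductively, $\Omega_k$ is a union of intervals of the grid $h_k\mathbb Z$. From each of these grid intervals, remove its initial segment of length $h_k/b_k$. Call the family of removed segments $\mathcal J_k$ and the remainder $\Omega_{k+1}$. The induction is valid because $b_k$ divides $L^{16}$. Since the last $b_k$ is $1$, the family $\mathcal J=\bigcup_k\mathcal J_k$ partitions $[0,1)$.

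Insert an affine copy of $\mathcal P$ into each $I\in\mathcal J$. The resulting partition $\mathcal P'$ has at most $L^{32m}$ intervals, and
$$F_{\mathcal P'}(t)=\sum_{I\in\mathcal J}|I|e^{ita_I}F_{\mathcal P}(|I|t).\tag{8}$$

**Step 2: a Hardy space vector.** Let $v=b_k^{-1/2}$ on the intervals of $\mathcal J_k$, and $v=0$ outside $[0,1)$. Then $v\ge b_k^{-1/2}$ on $\Omega_k$. Each group of equal $b_k$ multiplies the remaining length by at most $1/e$. Hence
$$\int v^2\le\frac1m\sum_{j\ge0}(2/e)^j\le\frac4m.$$

In this proof, $H^2$ is the Hardy space of the upper half-plane. Put
$$\phi(w)=i\int\frac{v(s)}{w-s}\,ds,\qquad\xi=\phi/\|\phi\|_{H^2}.$$
Since $v$ is real, $\|\phi\|_{H^2}$ is a fixed multiple of $\|v\|_2$.

For $I\in\mathcal J_k$, let $z_I=a_I+ih_k$. The Poisson formula gives $\operatorname{Re}\phi(z_I)\ge cb_k^{-1/2}$. So the numbers
$$c_I=\sqrt{m|I|}\,/\,\xi(z_I)$$
satisfy $|c_I|^2\le Ch_k$. For fixed $k$, the discs with centres $z_I$ and radius $h_k/2$ are disjoint. The mean value inequality therefore gives an absolute constant $C_1\ge1$ such that
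$$\sum_{I\in\mathcal J_k}|c_Ig(z_I)|^2\le C_1^2\|g\|^2\qquad(g\in H^2).\tag{9}$$

Put $\varepsilon=L^{-32m}$, so that $\varepsilon\le h_k\le1$ for all $k$. Let $S(t)$ be multiplication by $e^{it(w+i\varepsilon)}$ on $H^2$. Since $\|\xi\|=1$ and $|\xi(s)|\le C/|s|$ for real $|s|\ge2$,
$$\|S(t)\xi-\xi\|\le C\sqrt t,\qquad\|S(t)\xi\|=e^{-\varepsilon t}.\tag{10}$$
On the space $\overline{H^2}$ of conjugate functions, define $\bar S(t)\bar g=\overline{S(t)g}$.

**Step 3: the new semigroup.** On $\mathcal H=\bigoplus_{I\in\mathcal J}H$, let $D(t)=\bigoplus_Ie^{ita_I}T(|I|t)$. Define linear maps $Y:H^2\to\mathcal H$ and $Z:\overline{H^2}\to\mathcal H$ by
$$Yg=(c_Ig(z_I)x)_I,\qquad Z\bar g=(\overline{c_Ig(z_I)}\,y)_I.$$
Since $x\perp y$, we have $Z^*Y=0$. Thus the operator $X(g,u,\bar h)=(0,Yg,Z^*u)$ on $H'=H^2\oplus\mathcal H\oplus\overline{H^2}$ satisfies $X^2=0$.

Set $\eta=\theta/(4C_1)$. Suppressing $t$, define
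$$T'=(1-\eta X)\operatorname{diag}(S,D,\bar S^*)(1+\eta X)=\begin{pmatrix}S&0&0\\ \eta(DY-YS)&D&0\\-\eta^2Z^*DY&-\eta(D^*Z-Z\bar S)^*&\bar S^*\end{pmatrix}.$$
This is a semigroup, because $1-\eta X=(1+\eta X)^{-1}$. Use the decomposition
$$H'_0=H^2,\qquad H'_{i+1}=\bigoplus_IH_i\quad(0\le i\le2d),\qquad H'_{2d+2}=\overline{H^2},$$
and the vectors $x'=(\xi,0,0)$ and $y'=(0,0,-\bar\xi)$.

For $g,h\in H^2$,
$$\langle D(t)Yg,Z\bar h\rangle=\sum_Ic_I^2g(z_I)h(z_I)e^{ita_I}\langle T(|I|t)x,y\rangle.\tag{11}$$
Taking $g=h=\xi$ and using (8), we get $\langle T'(t)x',y'\rangle=\eta^2mG\,F_{\mathcal P'}(t)$. This proves (M2).

**Step 4: the bounds.** Put
$$x_k(t)=T(h_kt/b_k)x-e^{-(h_k+\varepsilon)t}x,\qquad y_k(t)=T(h_kt/b_k)^*y-e^{-(h_k+\varepsilon)t}y.$$
For $I\in\mathcal J_k$, the $I$-components of $(DY-YS)g$ and $(D^*Z-Z\bar S)\bar g$ are, respectively,
$$c_Ig(z_I)e^{ita_I}x_k(t)\qquad\text{and}\qquad\overline{c_Ig(z_I)e^{ita_I}}\,y_k(t).\tag{12}$$
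The last inner product in (11) equals $\langle P_{2d}x_k(t),y\rangle$.

By (M3) and $1\le b_k\le L$,
$$\|x_k(t)\|,\ \|y_k(t)\|\le L^2\min\big(h_kt,(h_kt)^{-1}\big)^{1/2}.\tag{13}$$
For fixed $t$, at most one $k$ satisfies $L^{-8}<h_kt<L^8$. For that index, (M1) gives $\|P_ix_k\|\le2\theta^i$ and $\|P_iy_k\|\le2\theta^{2d-i}$. Over all other indices, the bounds in (13) sum to at most $2mL^{-2}\le2\theta^{2d}$. Therefore
$$\sum_k\|P_ix_k(t)\|\le4\theta^i,\qquad\sum_k\|P_iy_k(t)\|\le4\theta^{2d-i}.$$
Combining this with (9), (11) and (12), we obtain
$$\begin{aligned}\|P'_{i+1}T'P'_0\|&\le4\eta C_1\theta^i=\theta^{i+1},\\ \|P'_{2d+2}T'P'_{i+1}\|&\le4\eta C_1\theta^{2d-i}=\theta^{2d+1-i},\\ \|P'_{2d+2}T'P'_0\|&\le4\eta^2C_1^2\theta^{2d}\le\theta^{2d+2}.\end{aligned}$$
The other blocks come from $D$ or from the contractions $S$ and $\bar S^*$. This proves (M1).

The same formulas give
$$\|T'(t)x'-(S(t)\xi,0,0)\|\le\sum_k\|x_k(t)\|\le2L^3\min\big(t,(\varepsilon t)^{-1}\big)^{1/2}.$$
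By (10), it follows that
$$\|T'(t)x'-x'\|\le(C+2L^3)\sqrt t,\qquad\|T'(t)x'\|\le(1+2L^3)L^{16m}/\sqrt t.$$
Both constants are at most $L^{32m}$. The argument for $T'(t)^*y'$ is identical, using $y_k$. This proves (M3). Finally, $L^{32m}\ge L_0\theta^{-2d-2}$, as the definition requires. ∎

**Iteration.** Each application of Lemma 6 multiplies $G/\log L$ by $\eta^2/32$, whatever the value of $m$. Taking $m=L$ at every step gives models with $L_{d+1}=L_d^{32L_d}$.

Given $N\ge L_0$, choose $d$ with $L_d\le N<L_{d+1}$. Since $L_{j+1}\ge e^{L_j}$, we have $d\le\log^*N$. If $N<L_d^{32}$, keep the $d$-th model. Otherwise apply Lemma 6 once more, with the largest power of two $m$ such that $L_d^{32m}\le N$. In either case we obtain a model with $N^{1/32}\le L\le N$ and
$$G\ge c_K(\eta^2/32)^{d+1}\log N\ge c_K\,e^{-C_K\log^*N}\log N.\tag{14}$$

**Passage to a matrix.** In this model, put $U=T(2\pi)$ and $\lambda_I=e^{2\pi iw_I}$ for $I\in\mathcal P$. The numbers $\lambda_I$ are distinct, and $\prod_I|\lambda_I|=e^{-2\pi}$. By (M2),
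$$\langle U^lx,y\rangle=-G\sum_I|I|\lambda_I^l\qquad(l\ge1).\tag{15}$$

Consider the closed $U$-invariant subspaces
$$\mathcal M=\overline{\operatorname{span}}\{U^lx:l\ge1\},\qquad\mathcal N=\{u\in\mathcal M:\langle U^lu,y\rangle=0\text{ for all }l\ge0\}.$$
The operator $A$ induced by $U$ on the Hilbert space $\mathcal M/\mathcal N$ satisfies $\|A^l\|\le K$. The vector $u_0=[Ux]$ is cyclic and has norm at most $K$. The functional $\ell([u])=\langle u,y\rangle$ has norm at most $1$.

By (15) and the Vandermonde determinant, a polynomial $Q$ satisfies $Q(A)u_0=0$ exactly when it vanishes at every $\lambda_I$. Hence $\mathcal M/\mathcal N$ has dimension $\#\mathcal P\le N$, and $A$ has the simple eigenvalues $\lambda_I$.

Choose $Q$ with $Q(\lambda_I)=1/\lambda_I$ for all $I$. Then $Q(A)=A^{-1}$, and (15) gives
$$\ell(A^{-1}u_0)=-G\sum_I|I|=-G.$$
Therefore $|\det A|\,\|A^{-1}\|\ge e^{-2\pi}G/K$. Adding an identity block brings the dimension to $N$, and (14) gives the lower bound in Theorem C. For $N<L_0$, it follows from $S_K(N)\ge1$. ∎
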